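\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cay}{Cay}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Stab}{Stab}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mU}{\mathcal{U}}
\newcommand{\mX}{\mathcal{X}}

\title{Counting Hamiltonian cycles of regular graphs up to symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every Hamiltonian $d$-regular graph of sufficiently large degree has at least $(d/6)^d\mu$ Hamiltonian cycles, where $\mu$ is the size of a smallest vertex orbit of its automorphism group. The complete graph shows that $6$ cannot be replaced by $\mathrm e$. Hence Thomassen's theorem on a second Hamiltonian cycle remains true up to symmetry, unless some vertex stabiliser has order at least $(d/6)^d$. We deduce that every Hamiltonian Cayley graph of large degree, over an arbitrary finite group, has at least $(d/7)^d$ Hamiltonian cycles that are pairwise inequivalent under translations and group automorphisms. The required degree is an absolute constant and does not depend on the order of the graph. The proof combines a parity argument with a structure lemma for sets that are almost invariant under many elements of a permutation group.
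\end{abstract}

\section{Introduction}

\emph{Sheehan's Conjecture}~\cite{Sheehan} predicts that a Hamiltonian regular graph other than a cycle always contains a second Hamiltonian cycle. This is true for odd degree~\cite{Thomason}, and Thomassen~\cite{T98} proved it for all sufficiently large degrees. For vertex-transitive graphs, where the \emph{Lov\'asz Conjecture} asks for a first Hamiltonian cycle, a second one is always present as soon as a first one is~\cite{MM}. That second cycle, however, may merely be the image of the first under an automorphism.

Balig\'acs, Brenner, Lutz and Volk~\cite{BBLV} therefore proposed to count Hamiltonian cycles up to symmetry. They asked whether the abundance of Hamiltonian cycles in Cayley graphs is explained by symmetry alone, and how much of Sheehan's Conjecture survives when equivalent cycles are identified. We use their terminology and identify a cycle with its edge set.

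\begin{definition}
Let $G$ be a graph and $\Gamma\le\Aut(G)$. A \emph{$\Gamma$-class} is an orbit of $\Gamma$ on the Hamiltonian cycles of $G$. The graph is \emph{Hamiltonian-transitive} if it has exactly one $\Aut(G)$-class.
\end{definition}

In~\cite{BBLV}, the Hamiltonian-transitive graphs are determined within a large family of Cayley graphs of abelian groups, by explicit constructions in grid-like subgraphs. It is also shown there that infinitely many Hamiltonian-transitive $d$-regular graphs exist for every $d\ge2$. Thus some hypothesis on the symmetry is necessary.

For general graphs there is no grid to work in, and counting seems to fail as well. A vertex-transitive graph on $n$ vertices has at least $n$ automorphisms, whereas the known lower bounds on the number of Hamiltonian cycles in regular graphs depend on the degree only. We show that, for large degree, this missing factor $n$ can always be gained.

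\paragraph*{Our results}

All graphs are finite and simple. Let $h(G)$ be the number of Hamiltonian cycles of $G$, and let $\mu(G)$ be the size of a smallest orbit of $\Aut(G)$ on the vertices. Throughout, $d_0$ is a sufficiently large absolute constant. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $G$ be a Hamiltonian $d$-regular graph with $d\ge d_0$. Then
\[
h(G)\ \ge\ d!\,2^{-d}\,d^{-58\ln d}\cdot\mu(G)\ \ge\ (d/6)^d\,\mu(G).
\]
In particular, if $G$ is vertex-transitive of order $n$, then $h(G)\ge (d/6)^d\,n$.
\end{theorem}

Since $h(K_{d+1})=d!/2$, the first bound is optimal up to a factor $2^{(1+o(1))d}$. Even without the factor $\mu(G)$, the theorem determines the minimum number of Hamiltonian cycles in a Hamiltonian $d$-regular graph to be $d^{(1+o(1))d}$. With this factor, it becomes a statement about classes. Write $s(\Gamma)$ for the largest order of a vertex stabiliser in $\Gamma$.

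\begin{corollary}\label{cor:classes}
Let $G$ be a Hamiltonian $d$-regular graph with $d\ge d_0$, and let $\Gamma\le\Aut(G)$. Then $G$ has at least $(d/6)^d/s(\Gamma)$ $\Gamma$-classes. In particular, if $G$ is Hamiltonian-transitive, then some vertex stabiliser in $\Aut(G)$ has order at least $(d/6)^d$.
\end{corollary}

The stabilisers of $K_{d+1}$ have order $d!$, so this is again optimal up to a factor exponential in $d$. Much more symmetry is needed when neighbourhoods overlap little.

\begin{theorem}\label{thm:sparse}
Let $G$ be a Hamiltonian $d$-regular graph with $d\ge d_0$ in which any two vertices have at most $\lambda$ common neighbours. Then $h(G)\ge 2^{d^2/(20\lambda)}\mu(G)$.
\end{theorem}

Next, we turn to Cayley graphs. The \emph{affine symmetries} of $\Cay(\Lambda,S)$ are the maps $x\mapsto a\,\alpha(x)$, where $a\in\Lambda$ and $\alpha$ is an automorphism of the group $\Lambda$ with $\alpha(S)=S$. The Cayley graph is called \emph{normal} if it has no other automorphisms. The following theorem makes no assumption on the group and has no exceptions.

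\begin{theorem}\label{thm:cayley}
Every Hamiltonian Cayley graph of degree $d\ge d_0$ has at least $(d/7)^d$ Hamiltonian cycles that are pairwise inequivalent under affine symmetries. In particular, no normal Cayley graph of degree at least $d_0$ is Hamiltonian-transitive.
\end{theorem}

We also obtain a classification in a family that contains the expected exceptions. A vertex-transitive graph is \emph{locally primitive} if the stabiliser of a vertex acts primitively on its neighbours. It has \emph{trivial edge kernel} if only the identity fixes two adjacent vertices and all their neighbours.

\begin{theorem}\label{thm:primitive}
Let $G$ be a locally primitive graph of degree $d\ge d_0$ with trivial edge kernel. Then $G$ is Hamiltonian-transitive if and only if $G\in\{K_{d+1},K_{d,d}\}$.
\end{theorem}

Our results concern large degree only, and say nothing about the open cases of Sheehan's Conjecture. They also leave open which vertex-transitive graphs with very large stabilisers are Hamiltonian-transitive.

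The proof of Theorem~\ref{thm:main} counts the Hamiltonian cycles \emph{close} to one well-chosen cycle in two ways. In Section~\ref{sec:upper}, we show that, once the status of a sparse set of edges is prescribed, at most $96m\cdot h(G)/\mu(G)$ other cycles lie within distance $m$ of it. In Section~\ref{sec:lower}, we use this very bound to force a parity argument to return close cycles, and we iterate to produce many of them.

\paragraph*{Related work}

Thomassen's degree threshold was lowered to $23$ by Haxell, Seamone and Verstra\"ete~\cite{HSV}, and recently to $17$ by Liu, Liu and Ning~\cite{LLN}. Haythorpe~\cite{Haythorpe} conjectured a lower bound on $h(G)$ for $d$-regular graphs that is exponential in the order. His bound was refuted in~\cite{GJLSZ}, and there are arbitrarily large Hamiltonian $4$-regular graphs with only $144$ Hamiltonian cycles~\cite{Zamfirescu}. In the other direction, the argument of Bradshaw, Halasz and Stacho~\cite{BHS} gives $\lfloor c\sqrt{d\log d}\rfloor!$ Hamiltonian cycles for some $c>0$. We are not aware of a better published bound for all regular graphs, or of one that takes automorphisms into account.

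Several of our tools are borrowed. The parity lemma is Thomassen's version~\cite{T97,T98} of Thomason's lollipop argument~\cite{Thomason}, and its combination with the Local Lemma is from~\cite{T98}. The idea of finding a vertex at which many edges lie in Hamiltonian cycles, fixing one of them and recursing, appears in~\cite{T96,BHS}. What we add to it is control over the distance between the cycles, and a contraction of the fixed edges that yields the right exponent. Lemma~\ref{lem:almost} is a relative of a theorem of Neumann on sets that are almost invariant under \emph{all} elements of a group, see~\cite{BPP}. Its proof adapts the averaging argument of Coulhon and Saloff-Coste~\cite{CS}.

\section{Almost invariant cycles}\label{sec:upper}

In Sections~\ref{sec:upper}--\ref{sec:regular}, $G$ is a Hamiltonian $d$-regular graph with $d\ge d_0$, and
\[
q:=h(G)/\mu(G).
\]
For Hamiltonian cycles $C,C'$, we set $\dist(C,C'):=|C'\setminus C|=\frac12|C\sd C'|$. This is a metric and is invariant under automorphisms. For an edge set $F$, we write $V(F)$ for the set of ends of its edges. The goal of this section is the following statement.

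\begin{proposition}\label{prop:thin}
There are a Hamiltonian cycle $C$ of $G$ and a set $F\subseteq E(G)$ such that
\begin{enumerate}
\item[(a)] every vertex has at most $7\ln d$ neighbours in $V(F)$, and
\item[(b)] for every integer $m\ge1$, at most $96qm$ Hamiltonian cycles $C'\ne C$ satisfy $C'\cap F=C\cap F$ and $\dist(C,C')\le m$.
\end{enumerate}
\end{proposition}

The prism $C_k\,\square\,K_2$ with $k$ odd illustrates the role of $F$. Its $k$ Hamiltonian cycles are equivalent and are all close to each other. The reason is that each of them is an invariant edge set, namely the two $k$-cycles, with a small defect that can be moved around. Prescribing one edge of the defect stops this movement. We show that the same happens in general.

\subsection{Almost invariant sets}

\begin{lemma}\label{lem:almost}
Let a finite group $\Gamma$ act on a finite set $E$ with point stabilisers of order at most $\sigma$. Let $C\subseteq E$, let $m\ge1$, and put $\Sigma:=\{g\in\Gamma: |gC\setminus C|\le m\}$. If $|\Sigma|\ge24\sigma m$, then there is a set $A\subseteq E$ that is invariant under $H:=\langle\Sigma\rangle$ and satisfies $|A\sd C|\le 2m$.
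\end{lemma}

\begin{proof}
The set $\Sigma$ contains the identity and is closed under inverses. Let $A$ be the union of those $H$-orbits $\Omega$ with $|C\cap\Omega|>|\Omega|/2$, and let $D:=A\sd C$. For $g\in H$ we have $gD\sd D=gC\sd C$. Hence $|gD\setminus D|\le m$ for all $g\in\Sigma$.

Fix an $H$-orbit $\Omega$ and let $Y:=D\cap\Omega$, so that $|Y|\le|\Omega|/2$. Call $T\subseteq H$ \emph{large} if $T=H$ or $|T|\ge2\sigma|Y|$. If $T$ is large and $e\in Y$, then at most half of the elements of $T$ map $e$ into $Y$. Consequently,
\begin{equation}\label{eq:average}
\frac1{|T|}\sum_{g\in T}|gY\setminus Y|\ \ge\ \frac{|Y|}2 .
\end{equation}
Let $r\ge1$ be minimal such that the product set $\Sigma^r$ is large. By the triangle inequality, $|gY\setminus Y|\le rm$ for $g\in\Sigma^r$. So \eqref{eq:average} gives $|Y|\le 2rm$.

Suppose that $r\ge2$. Then $\Sigma^{r-1}\neq H$, so for each $i\in\{0,\dots,r-2\}$ there is an element $g_i$ of word length exactly $i$ with respect to $\Sigma$. The elements of $g_i\Sigma$ have word length between $i-1$ and $i+1$. Thus the sets $g_i\Sigma$ with $3\mid i$ are disjoint subsets of $\Sigma^{r-1}$, and there are at least $(r-1)/3\ge r/6$ of them. As $\Sigma^{r-1}$ is not large,
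\[
r|\Sigma|/6\ \le\ |\Sigma^{r-1}|\ <\ 2\sigma|Y|\ \le\ 4\sigma rm ,
\]
which contradicts $|\Sigma|\ge 24\sigma m$.

Hence $r=1$, and \eqref{eq:average} holds with $T=\Sigma$ for every orbit $\Omega$. Summing over the orbits shows that the average of $|gD\setminus D|$ over $g\in\Sigma$ is at least $|D|/2$. Therefore $|D|\le2m$.
\end{proof}

\subsection{Fixing the defects}

We now apply Lemma~\ref{lem:almost} for all $m$ simultaneously. Different values of $m$ may produce different defects. Their sizes grow geometrically, however, and this keeps $F$ sparse.

\begin{proof}[Proof of Proposition~\ref{prop:thin}]
Let $\Gamma:=\Aut(G)$ and $\sigma:=2|\Gamma|/\mu(G)$. Vertex stabilisers have order at most $\sigma/2$, so edge stabilisers have order at most $\sigma$. Choose a Hamiltonian cycle $C$ whose stabiliser $\Stab(C)$ has minimum order. For an integer $m\ge1$, put
\[
\Sigma_m:=\{g\in\Gamma:\dist(C,gC)\le m\},\qquad H_m:=\langle\Sigma_m\rangle .
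\]
Call $m$ \emph{rich} if $|\Sigma_m|\ge24\sigma m$. For rich $m$, Lemma~\ref{lem:almost} provides an $H_m$-invariant edge set $A_m$ whose \emph{defect} $D_m:=A_m\sd C$ has at most $2m$ edges.

\smallskip\noindent\textbf{Choice of $F$.}
Let $m<m'$ be rich. Since $H_m\le H_{m'}$, the set $D_m\sd D_{m'}=A_m\sd A_{m'}$ is a union of $H_m$-orbits. Each such orbit has at least $|\Sigma_m|/\sigma\ge24m$ edges. So either $D_m=D_{m'}$, or $|D_{m'}|\ge22m\ge 11|D_m|$. If we list the distinct non-empty defects by increasing size, then the $i$-th has at least $11^{i-1}$ edges.

We form $F$ by picking one edge from each of them, in this order. The first $\lceil3\ln d\rceil$ edges are arbitrary. Every later edge is picked so that both its ends have distance at least $3$ in $G$ from the ends of all earlier edges. This is possible: in step $i$, at most $2(i-1)(d^2+1)d\le4(i-1)d^3$ edges are excluded, and for $i-1\ge3\ln d$ we have
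\[
11^{i-1}>4^{i-1}\mathrm e^{i-1}\ge 4(i-1)d^3 .
\]
A neighbourhood meets at most one of the later edges. It thus contains at most $2\lceil3\ln d\rceil+2\le7\ln d$ vertices of $V(F)$, which proves (a).

\smallskip\noindent\textbf{Counting close cycles.}
Fix $m$, and let $\mathcal N$ be the set of cycles described in (b). Let $\mathcal O$ be a $\Gamma$-class containing some $C_1\in\mathcal N$, and put $T:=\{g\in\Gamma: gC_1\in\mathcal N\}$. For $g\in T$, we have
\[
\dist(C,gC)\le\dist(C,gC_1)+\dist(gC_1,gC)\le2m ,
\]
so $T\subseteq\Sigma_{2m}$. We claim that $|T|\le48\sigma m$. If $2m$ is not rich, this is immediate. So let $2m$ be rich, and write $A:=A_{2m}$.

First assume that $D_{2m}\ne\emptyset$, and take $e\in F\cap D_{2m}$. For $g\in T$, the cycles $gC_1$ and $C$ agree on $e$, so that
\[
e\in gC_1\sd A=g(C_1\sd A).
\]
As $|C_1\sd A|\le 2m+4m$, there are at most $6\sigma m$ such elements $g$, as required.

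The case $D_{2m}=\emptyset$ cannot occur. Indeed, then $H_{2m}$ fixes $C$, so $|\Stab(C)|\ge48\sigma m$. Moreover, $\Stab(C_1)\subseteq T\subseteq H_{2m}$ fixes both $C_1$ and $C$. It therefore permutes the non-empty set $C_1\setminus C$, which has at most $m$ edges. This gives $|\Stab(C_1)|\le\sigma m$, contrary to the choice of $C$. The claim follows.

Finally, $|T|=|\mathcal O\cap\mathcal N|\cdot|\Gamma|/|\mathcal O|$, and hence $|\mathcal O\cap\mathcal N|\le48\sigma m|\mathcal O|/|\Gamma|$. Summing over all classes, we obtain $|\mathcal N|\le48\sigma m\,h(G)/|\Gamma|=96qm$.
\end{proof}

\section{Many cycles close to a given one}\label{sec:lower}

From now on, $C$ and $F$ are as in Proposition~\ref{prop:thin}, and $\mF$ denotes the set of Hamiltonian cycles $C'$ with $C'\cap F=C\cap F$. In this section, we develop a procedure that finds many members of $\mF$ close to $C$.

\subsection{Preliminaries}

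We use the symmetric Local Lemma~\cite{Spencer}: if each of finitely many events has probability at most $p$ and is mutually independent of all but at most $\Delta$ of the others, and if $\mathrm ep(\Delta+1)\le1$, then with positive probability none of them occurs. The source of new cycles is the following lemma, whose short proof we recall.

\begin{lemma}[Thomassen~\cite{T97}]\label{lem:parity}
Let $Z$ be a cycle and $X$ a non-empty set of pairwise non-consecutive vertices of $Z$. For each vertex $y$ that has a neighbour in $X$, add one edge from $y$ to a vertex of $X$ that is not adjacent to $y$ on $Z$. Then the resulting graph has a Hamiltonian cycle other than $Z$ that contains all edges of $Z-X$.
\end{lemma}

\begin{proof}
In the new graph, $X$ is independent, and deleting $X$ leaves the $|X|$ paths of $Z-X$. Hence a Hamiltonian path starting in $X$ traverses each of these paths in one piece and stops at an end of one of them. This last vertex has degree $3$.

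Fix an edge $xy$ of $Z$ with $x\in X$, and consider the Hamiltonian paths $v_1\dots v_n$ with $v_1=x$ and $v_2=y$. Each of the two unused edges $v_nv_i$ either closes a Hamiltonian cycle, if $i=1$, or leads to another such path $v_1\dots v_iv_nv_{n-1}\dots v_{i+1}$. This relation between paths is symmetric. It defines a graph in which the paths that can be closed have degree $1$ and all others have degree $2$. So an even number of the paths can be closed, and $Z$ accounts for exactly one of them.
\end{proof}

\subsection{Pinning edges}

We fix an integer $K\ge1$ and prescribe $K$ further edges, one at a time. Each step moves the current cycle by a distance of at most $Kd$.

\begin{definition}
Let $0\le j\le K$. A \emph{state of level $j$} is a pair $(C',P)$ with $C'\in\mF$, $P\subsetneq C'$, $|P|=j$ and $\dist(C,C')\le jKd$. Its \emph{blocks} are the components of the graph $(V(G),P)$. They are paths, possibly single vertices. A vertex $y$ \emph{sees} a block $Q$ if $y\notin Q$ and $y$ is adjacent in $G$ to every end of $Q$.

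The state has \emph{room $r$} if there are a set $\mU$ of blocks, none of which has an end in $V(F)$, and a non-empty set $Y\subseteq V(G)$ such that
\begin{enumerate}
\item[(i)] if $yu\in C'\setminus P$ and $u$ lies in a block of $\mU$, then $y\in Y$, and
\item[(ii)] every vertex of $Y$ sees at least $r$ blocks of $\mU$.
\end{enumerate}
\end{definition}

A vertex that sees a block can be attached to either end of it. For this reason, a whole block can play the part of a single vertex of $X$ in Lemma~\ref{lem:parity}.

\begin{lemma}\label{lem:branch}
Assume that $q\le d^K$. Let $(C',P)$ be a state of level $j<K$ with room $r>50\ln d$. Then some vertex is incident with at least $r-50\ln d$ edges $e$ for which there is a state $(C_e,P\cup\{e\})$ of level $j+1$.
\end{lemma}

\begin{proof}
Let $\mU$ and $Y$ witness the room, and put $t:=6\lceil8\ln d\rceil$. Note that $t+2\le50\ln d$. A block $Q\in\mU$ is \emph{eligible} for $y\in Y$ if $y$ sees $Q$ and $Q$ contains neither of the two neighbours of $y$ on $C'$. Each $y\in Y$ has at least $r-2$ eligible blocks. An eligible block $Q$ is \emph{good} for $y$ if some $C''\in\mF$ with $P\subseteq C''$ and $\dist(C',C'')\le Kd$ contains an edge $e$ from $y$ to an end of $Q$. Otherwise, it is \emph{bad} for $y$.

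In the good case, $e\notin C'$, and $P\cup\{e\}\neq C''$ because there are more than two blocks. So $(C'',P\cup\{e\})$ is a state of level $j+1$. Different blocks give different edges $e$. Hence we are done if some $y\in Y$ has fewer than $t$ bad blocks. For a contradiction, assume that every $y\in Y$ has at least $t$ bad blocks.

\smallskip\noindent\textbf{Selecting blocks.}
The cycle $C'$ arranges the blocks in a cyclic order. We find a set $\mX\subseteq\mU$ of pairwise non-consecutive blocks that contains two bad blocks for every $y\in Y$.

Toss a fair coin for each block. Put a block of $\mU$ into $\mX$ if its coin shows heads and the coin of its successor shows tails. Then no two blocks of $\mX$ are consecutive. For each $y\in Y$, fix $t/3$ pairwise non-consecutive bad blocks; they exist because a cycle is $3$-colourable. These blocks enter $\mX$ independently, each with probability $1/4$. By splitting them into two halves, we see that fewer than two of them enter $\mX$ with probability at most
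\[
2(3/4)^{t/6}\le 2d^{-2.3}.
\]
This event is determined by at most $t$ coins. Every block is seen by at most $d$ vertices, so every coin affects at most $2d$ of the events. Since $2\mathrm ed^{-2.3}(2td+1)\le1$, the Local Lemma yields the desired set $\mX$. It is non-empty because $Y$ is. We fix $\mX$, together with two bad blocks in $\mX$ for each $y\in Y$.

\smallskip\noindent\textbf{Finding a new cycle.}
In $C'$, contract each block of $\mX$ to a single vertex. This gives a cycle $Z$ and a set $X$ of pairwise non-consecutive vertices on it. By (i), every neighbour $y$ of $X$ on $Z$ belongs to $Y$. Let each such $y$ choose one of its two bad blocks, uniformly and independently, and join $y$ to the corresponding vertex of $X$. By eligibility, these edges are not in $Z$. Lemma~\ref{lem:parity} gives a Hamiltonian cycle $Z'\neq Z$ that contains all edges of $Z-X$.

We expand each $x\in X$ to its block again. Those edges of $Z'$ at $x$ that belong to $Z$ keep their original ends. The added edges are attached to the remaining ends of the block, which is possible since they come from vertices that see it. The result is a Hamiltonian cycle $C''$ of $G$ with $P\subseteq C''$. Every edge of $C'\sd C''$ is incident with an end of a block of $\mU$, and so does not lie in $F$. Hence $C''\in\mF$. Moreover, $C''$ joins some $y$ to an end of a block that is bad for $y$. Therefore $\dist(C',C'')>Kd$.

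\smallskip\noindent\textbf{Distant cycles are unlikely.}
Fix $C^*\in\mF$ with $m:=\dist(C',C^*)>Kd$. If $C''=C^*$, then each of the $m$ edges of $C^*\setminus C'$ has exactly one end outside the blocks of $\mX$. These $m$ vertices are distinct, and each of them has chosen the block that contains the other end of its edge. Thus $C''=C^*$ has probability at most $2^{-m}$.

We have $\dist(C,C^*)\le m+K^2d\le(K+1)m$. By Proposition~\ref{prop:thin}(b), the number of such cycles $C^*$ for a given $m$ is at most
\[
1+96q(K+1)m\le100\,d^K(K+1)m .
\]
Since the construction always produces a cycle, we obtain
\[
1\ \le\ 100\,d^K(K+1)\sum_{m>Kd}m2^{-m}\ =\ 100\,d^K(K+1)(Kd+2)\,2^{-Kd}.
\]
The right-hand side is at most $(1200\,d^2\,2^{-d})^K<1$. This contradiction completes the proof.
\end{proof}

Iterating the lemma and comparing with Proposition~\ref{prop:thin}, we arrive at the main result of this section.

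\begin{proposition}\label{prop:count}
Suppose that, for each $j\in\{0,\dots,K-1\}$, every state of level $j$ has room $r_j$, where $50\ln d<r_j\le d$. Then
\[
1+96K^2d\cdot q\ \ge\ \prod_{j=0}^{K-1}\frac{r_j-50\ln d}{2}.
\]
\end{proposition}

\begin{proof}
The product is at most $d^K$, so we may assume that $q\le d^K$. For an edge set $P$, let $N(P)$ be the number of cycles in $\mF$ that contain $P$ and have distance at most $K^2d$ from $C$. If $(C',P)$ is a state of level $K$, then $N(P)\ge1$.

Let $(C',P)$ be a state of level $j<K$, and let $E'$ be the set of edges provided by Lemma~\ref{lem:branch}. They share a vertex, so a cycle contains at most two of them. Hence
\[
N(P)\ \ge\ \frac12\sum_{e\in E'}N(P\cup\{e\}).
\]
By downward induction on the level, the state $(C,\emptyset)$ satisfies $N(\emptyset)\ge\prod_j(r_j-50\ln d)/2$. On the other hand, $N(\emptyset)\le1+96qK^2d$ by Proposition~\ref{prop:thin}(b).
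\end{proof}

\section{Regular graphs}\label{sec:regular}

It remains to estimate how many edges can be pinned before the room is used up. We do this first for arbitrary regular graphs, and then for graphs with small common neighbourhoods.

\subsection{The general bound}

The point of working with blocks is that a pinned edge costs each vertex only one option, even if both of its ends are neighbours of that vertex.

\begin{lemma}\label{lem:room}
Every state of level $j$ has room $d-j-7\ln d$.
\end{lemma}

\begin{proof}
Let $Y:=V(G)$, and let $\mU$ consist of all blocks with no end in $V(F)$. Then (i) is trivial. Fix a vertex $y$. A block with $i$ edges contains at most $i+1$ neighbours of $y$, and at most $i$ if $y$ does not see it. Summing over all blocks shows that $y$ sees at least $d-j$ of them. The ends of these blocks are neighbours of $y$. So, by Proposition~\ref{prop:thin}(a), at most $7\ln d$ of them are missing from $\mU$.
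\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Proposition~\ref{prop:count} with $K:=\lfloor d-57\ln d\rfloor$ and $r_j:=d-j-7\ln d$. Then $r_j-50\ln d\ge K-j$, and therefore
\[
1+96d^3q\ \ge\ K!\,2^{-K}\ \ge\ d!\,2^{-d}\,d^{-57\ln d-1}.
\]
For large $d$, this gives $q\ge d!\,2^{-d}d^{-58\ln d}$. The second inequality of the theorem follows from $d!\ge(d/\mathrm e)^d$ and $2\mathrm e<6$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:classes}]
The smallest vertex orbit of $\Gamma$ has size $|\Gamma|/s(\Gamma)$, so $|\Gamma|\le\mu(G)\,s(\Gamma)$. Every $\Gamma$-class has at most $|\Gamma|$ elements. Hence
\begin{equation}\label{eq:classes}
\text{the number of $\Gamma$-classes is at least } q/s(\Gamma),
\end{equation}
and Theorem~\ref{thm:main} applies.
\end{proof}

\subsection{Small common neighbourhoods}

For the application to Cayley graphs, we need a version of Theorem~\ref{thm:sparse} in which only part of each neighbourhood is used. The theorem itself is the case $k=d$ and $L(v)=N_G(v)$, where we may assume that $1\le\lambda\le d$.

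\begin{proposition}\label{prop:lists}
Let $k\ge240\ln d$ and $1\le\lambda\le k$. Suppose that there are $k$-element sets $L(v)\subseteq N_G(v)$, for $v\in V(G)$, such that $|L(u)\cap L(v)|\le\lambda$ whenever $u\ne v$. Then $q\ge2^{k^2/(20\lambda)}$.
\end{proposition}

\begin{proof}
Put $K:=\lceil k^2/(20\lambda)\rceil$. We show that every state $(C',P)$ of level $j<K$ has room $k/2-7\ln d$. The set $W:=V(P)$ satisfies $|W|\le2(K-1)<k^2/(10\lambda)$. For a vertex set $B$, let $W_B$ consist of $W$ and all neighbours on $C'$ of vertices in $B$. Starting with $B=\emptyset$, repeatedly add to $B$ a vertex $y\notin B$ with $|L(y)\cap W_B|\ge k/2$, as long as there is one.

Suppose that $B$ reaches size $b:=\lceil k/(2\lambda)\rceil$. At that moment, the Bonferroni inequality and $(b-1)\lambda<k/2$ give
\[
|W|+2b\ \ge\ |W_B|\ \ge\ \frac{bk}2-\binom b2\lambda\ \ge\ \frac{bk}4 .
\]
Hence $|W|\ge bk/5\ge k^2/(10\lambda)$, a contradiction. So the process stops with $|B|<b\le k$.

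Let $Y:=V(G)\setminus B$, which is non-empty. Let $\mU$ consist of the vertices outside $W_B\cup V(F)$, each of which is a block. No vertex of $B$ has a neighbour on $C'$ in $\mU$, so (i) holds. Every $y\in Y$ has more than $k/2$ elements of $L(y)$ outside $W_B$, and at most $7\ln d$ of them lie in $V(F)$. This gives (ii).

Since $k/2-57\ln d\ge k/4$, Proposition~\ref{prop:count} yields $1+96K^2dq\ge(k/8)^K$. We have $k\ge16\mathrm e^2$ and $K\ge k/20\ge12\ln d$, so
\[
(k/8)^K\ \ge\ 2^K\mathrm e^{2K}\ \ge\ 2^KK^2d^{12}.
\]
It follows that $q\ge2^K$.
\end{proof}

\section{Vertex-transitive graphs}

In this section, we play the two bounds of Section~\ref{sec:regular} off against each other. In both families that we consider, a stabiliser that is too large for the first bound forces enough structure to apply the second.

\subsection{Cayley graphs}

The Cayley graph $\Cay(\Lambda,S)$ has the edges $\{v,vs\}$ for $v\in\Lambda$ and $s\in S$, where $S=S^{-1}$ and $1\notin S$.

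\begin{proof}[Proof of Theorem~\ref{thm:cayley}]
Let $G=\Cay(\Lambda,S)$ with $|S|=d$, and let $\Gamma$ be its group of affine symmetries. Since $G$ is connected, $S$ generates $\Lambda$. Choose $s_1,\dots,s_k\in S$ greedily such that the subgroups $\Lambda_i:=\langle s_1,\dots,s_i\rangle$ satisfy $\{1\}=\Lambda_0<\Lambda_1<\dots<\Lambda_k=\Lambda$. An automorphism of $\Lambda$ that preserves $S$ is determined by the images of $s_1,\dots,s_k$. Hence $s(\Gamma)\le d^k$.

If $k\le d^{2/3}$, then Corollary~\ref{cor:classes} gives at least $(d/6)^d\,d^{-d^{2/3}}\ge(d/7)^d$ classes.

Now let $k>d^{2/3}$, and put $L(v):=\{vs_1,\dots,vs_k\}$. We claim that $|L(u)\cap L(v)|\le2$ for $u\ne v$. Let $\ell$ be minimal with $u^{-1}v\in\Lambda_\ell$. If $us_i=vs_j$, then $i\neq j$ and $u^{-1}v=s_is_j^{-1}$. This element lies in $\Lambda_{\max(i,j)}$ but not in $\Lambda_{\max(i,j)-1}$. Thus $i=\ell$ or $j=\ell$, and either index determines the other. This proves the claim. By Proposition~\ref{prop:lists} and \eqref{eq:classes}, the number of classes is at least
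\[
2^{k^2/40}\,d^{-k}\ \ge\ 2^{k^2/50}\ \ge\ 2^{d^{4/3}/50}\ \ge\ (d/7)^d.\qedhere
\]
\end{proof}

\subsection{Locally primitive graphs}

We use the theorem of Praeger and Saxl~\cite{PS} that a primitive permutation group of degree $d$ that does not contain the alternating group $A_d$ has order at most $4^d$.

\begin{proof}[Proof of Theorem~\ref{thm:primitive}]
The graphs $K_{d+1}$ and $K_{d,d}$ are Hamiltonian-transitive~\cite{BBLV}. Conversely, let $G$ be Hamiltonian-transitive and $\Gamma:=\Aut(G)$. Let $uv$ be an edge, and let $M$ be the group induced by the stabiliser $\Gamma_v$ on $N_G(v)$. As the edge kernel is trivial, $\Gamma_u\cap\Gamma_v$ acts faithfully on $N_G(u)\cup N_G(v)$. Hence $|\Gamma_v|\le|M|^2$. If $M$ does not contain $A_d$, then $|\Gamma_v|\le16^d$, which contradicts Corollary~\ref{cor:classes}. So $M$ contains $A_d$, and $|\Gamma_v|\le d^{2d}$.

Let $\lambda$ be the largest number of common neighbours of two vertices. Theorem~\ref{thm:sparse} and \eqref{eq:classes} give $2^{d^2/(20\lambda)}\le d^{2d}$, and hence $\lambda\ge3$. If $G$ contains a triangle, then every neighbourhood is a clique by the $2$-transitivity of $M$, and $G=K_{d+1}$. So assume that $G$ is triangle-free. Since $\Gamma$ is transitive on paths with two edges, any two vertices at distance $2$ have exactly $\lambda$ common neighbours.

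As $A_d$ is transitive on $\lambda$-subsets, each $\lambda$-subset of $N_G(v)$ equals $N_G(v)\cap N_G(w)$ for some $w$ at distance $2$ from $v$. Counting the paths with two edges that start at $v$, we obtain $\lambda\binom d\lambda\le d(d-1)$, that is, $\binom{d-1}{\lambda-1}\le d-1$. Together with $\lambda\ge3$, this forces $\lambda\in\{d-1,d\}$. If $\lambda=d$, then $G=K_{d,d}$.

Suppose that $\lambda=d-1$. Then exactly $d$ vertices have distance $2$ from $v$, one for each $(d-1)$-subset of $N_G(v)$. Any two of them have $d-1$ common neighbours, only $d-2$ of which lie in $N_G(v)$. So they all have the same neighbour outside $N_G(v)$. It follows that $G$ has vertices $a_i,b_i$ for $i\in\mathbb Z_{d+1}$, and edges $a_ib_j$ for $i\ne j$. Automorphisms permute the pairs $\{a_i,b_i\}$, because these are the pairs at distance $3$. For $c\in\{2,3\}$, consider the Hamiltonian cycle
\[
(a_0,b_c,a_1,b_{c+1},\dots,a_d,b_{c+d}).
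\]
Along it, $a_i$ and $b_i$ have distance $2c-1$ for every $i$. The two cycles are therefore inequivalent, a contradiction.
\end{proof}

\section{Conclusion and future work}

We determined, up to a factor exponential in the degree, how few Hamiltonian cycles a Hamiltonian regular graph of large degree can have (Theorem~\ref{thm:main}). The bound holds with an additional factor equal to the size of the smallest vertex orbit. As a consequence, a regular graph of large degree can be Hamiltonian-transitive only if some vertex stabiliser has order at least $d^{(1-o(1))d}$ (Corollary~\ref{cor:classes}). In particular, the affine symmetries of a Hamiltonian Cayley graph of large degree never account for all of its Hamiltonian cycles (Theorem~\ref{thm:cayley}).

Inequality \eqref{eq:classes} gives no information when the stabilisers are very large, as they are in lexicographic products. We expect that this produces no further vertex-transitive examples.

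\begin{conjecture}
For all sufficiently large $d$, the only $d$-regular graphs that are both vertex-transitive and Hamiltonian-transitive are $K_{d+1}$ and $K_{d,d}$.
\end{conjecture}

The following questions also remain open.
\begin{itemize}
\item Can the factor $2^{-d}$ in Theorem~\ref{thm:main} be removed? Does $K_{d+1}$ have the fewest Hamiltonian cycles among all Hamiltonian $d$-regular graphs for large $d$?
\item How small can $d_0$ be taken if one only asks for two inequivalent cycles in Theorem~\ref{thm:cayley}?
\item For fixed large $d$, does $h(G)$ grow exponentially with the order of a Hamiltonian vertex-transitive graph $G$ of degree $d$?
\end{itemize}

\end{document}
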